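\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz-cd}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sset}{\mathrm{sSet}}
\newcommand{\crcom}{\mathrm{CrCom}}
\newcommand{\gpd}{\mathrm{Gpd}}
\newcommand{\pair}{\mathrm{Pair}}
\newcommand{\ecat}[1]{#1\text{-}\mathrm{Cat}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\st}{St}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{A Relative Hurewicz Approach to the Strictification of $(\infty,1)$-categories}
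\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Strong's theorem that strictification, from $(\infty,1)$-categories to strict $(\omega,1)$-categories, is conservative. The proof rests on one observation. If an inclusion of simplicial categories is bijective below dimension $n$, then the $n$th relative homotopy groups of its mapping spaces already assemble into a strict $(\omega,1)$-category, and so the universal property of strictification prevents them from being lost. The same argument shows that strictification reflects connectivity.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Whitehead showed that weak equivalences of spaces can be recognized from fundamental groupoids and the homology of universal covers \cite{Whi49}. For a simplicial set $X$, these invariants are the fundamental groupoid and the higher homotopy groups of a strict $\omega$-groupoid $\st_0X$, the \emph{strictification} of $X$. In the language of Brown and Higgins \cite{BH81,BH91}, his result therefore reads:

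\begin{theorem}[Homological Whitehead Theorem]\label{thm:whitehead}
A map $f$ of simplicial sets is a weak equivalence whenever $\st_0f$ is.
\end{theorem}

Strong \cite{Str25} has raised this statement by one categorical level. He models $(\infty,1)$-categories by simplicial categories, and their strict counterparts, the $(\omega,1)$-categories, by categories enriched in strict $\omega$-groupoids. Taking the nerve of each hom-object gives a functor $U_1$ from the latter to the former. Our purpose is to give a simpler proof of his main theorem:

\begin{alphatheorem}[Theorems \ref{thm:quillen} and \ref{thm:main}]\label{thm:A}
The functor $U_1$ has a left Quillen adjoint $\st_1$. A functor $F$ between cofibrant simplicial categories is a weak equivalence if and only if $\st_1F$ is. In other words, the derived functor $(\infty,1)\mathrm{Cat}\to(\omega,1)\mathrm{Cat}$ is conservative.
\end{alphatheorem}

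The difficulty is that a hom-object of $\st_1\cC$ is not determined by the corresponding mapping space of $\cC$. The argument of \cite{Str25} meets this by computation. It factors $\st_1$ through categories enriched for the Gray tensor product, passes to chain complexes over varying groupoids, filters the hom-objects by word length, and shows that the layers of the filtration are homotopy invariant tensor powers.

We do not compute $\st_1\cC$ at all, but only map out of it. Suppose that $F:\cC\to\D$ is essentially surjective and $(n-1)$-connected on mapping spaces, where $n\geq2$. Up to equivalence, $F$ is then an inclusion which is bijective on objects and on simplices of dimension less than $n$. Fundamental groupoids and relative homotopy groups commute with products, so the groupoids $\Pi_1\cC[x,y]$ and the groups $\pi_n(\D[x,y],\cC[x,y])$ together form an $(\omega,1)$-category $R(\D,\cC)$. There is a tautological functor $\D\to U_1R(\D,\cC)$, and by adjunction a square
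\[
\begin{tikzcd}
\st_1\cC \ar[r] \ar[d] & R(\cC,\cC) \ar[d] \\
\st_1\D \ar[r] & R(\D,\cC).
\end{tikzcd}
\]
In degree $n$ of each hom-object, the bottom map is surjective and the top right corner is trivial. If the left map is an equivalence, a short diagram chase shows that the relative homotopy groups vanish. Hence $F$ is $n$-connected on mapping spaces, and induction finishes the proof.

Beyond elementary homotopy theory, we cite only what is needed to state the theorem: the Brown--Higgins adjunction for simplicial sets, and the model structures involved. We assume no result of \cite{Str25} or of its companion \cite{Str26}, nor Theorem \ref{thm:whitehead}. On the other hand, \cite{Str25} also states conservativity results for its Gray-enriched and chain-level functors, which we do not discuss.

Several ideas here are borrowed. Examining the first relative homotopy group is the classical route from the relative Hurewicz theorem to Theorem \ref{thm:whitehead}, and our tautological functor is a form of the fundamental cocycle of obstruction theory. Applying product-preserving constructions to mapping spaces underlies the Postnikov towers and $k$-invariants of Dwyer, Kan and Smith \cite{DKS86} and of Harpaz, Nuiten and Prasma \cite{HNP20}. For related cohomological tests for equivalences, see \cite[\S3.5]{Lur09} and the ``Hurewicz principle'' of \cite{HNP16}. Those works suggest another route to Theorem \ref{thm:A}, which would require the $k$-invariants, strict models for their targets, and convergence of the tower. The functor $R$ takes the place of all three.

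\subsection*{Conventions}
Our notation mostly follows \cite{Str25}. For a category $\V$ with finite products, $\ecat{\V}$ is the category of small categories enriched in $(\V,\times)$, and $\cC[x,y]$ denotes a hom-object. An enriched functor has a property \emph{locally} if each of its maps of hom-objects does.

Let $\V$ be simplicial sets, crossed complexes or groupoids. Applying $\pi_0$ to hom-objects gives the homotopy category $\Ho\cC$, and we call $F$ \emph{essentially surjective} if $\Ho F$ is. For $X\in\V$, the $\V$-category $\Sigma X$ has objects $0$ and $1$, terminal endomorphism objects, $\Sigma X[0,1]=X$ and $\Sigma X[1,0]=\emptyset$. Thus a functor $\Sigma X\to\cC$ amounts to two objects $x,y$ and a map $X\to\cC[x,y]$. For $n\ge1$, a map in $\V$ is \emph{$n$-connected} if it is bijective on $\pi_0$ and, at every basepoint, bijective on $\pi_k$ for $0<k<n$ and surjective on $\pi_n$. Geometric realization takes values in compactly generated spaces, so it preserves finite products.

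\subsection*{Organization}
Sections \ref{sec:background} and \ref{sec:model} state the results that we cite. Section \ref{sec:adjunctions} constructs $\st_1$ and identifies it in dimensions $0$ and $1$. The diagram chase is in Section \ref{sec:R}, and the induction is in Section \ref{sec:proof}.

\section{Background}\label{sec:background}

\subsection{Crossed complexes}
Strict $\omega$-groupoids are equivalent to crossed complexes \cite{BH81}, so $(\omega,1)$-categories are equivalent to categories enriched in the category $\crcom$ of crossed complexes. We work in $\ecat{\crcom}$ throughout.

A crossed complex $A$ consists of a groupoid $A_1$ with object set $A_0$ and, for each $v\in A_0$, a sequence of groups and homomorphisms
\[
\cdots\xrightarrow{\ \delta\ }A_3(v)\xrightarrow{\ \delta\ }A_2(v)\xrightarrow{\ \delta\ }A_1(v):=A_1(v,v),\qquad \delta\delta=1.
\]
The groupoid acts on these sequences, subject to axioms that we will not need to handle \cite[Definition 7.1.9]{BHS11}. Products of crossed complexes are formed degreewise.

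A \emph{cycle} is an element of $\ker\delta$ or any element of $A_1(v)$. For $k\geq1$, the group $\pi_k(A,v)$ is the group of cycles in $A_k(v)$ modulo the normal subgroup $\delta A_{k+1}(v)$. The fundamental groupoid of $A$ is $\Pi_1A=A_1/\delta A_2$, and $\pi_0A$ is its set of components. The functor $\Pi_1:\crcom\to\gpd$ preserves finite products. It is left adjoint to the functor $\iota$ which regards a groupoid as a crossed complex that is trivial above degree $1$.

Brown and Golasi\'nski \cite{BG89} give $\crcom$ a model structure whose weak equivalences are the maps inducing bijections on $\pi_0$ and on all $\pi_k(-,v)$.

\subsection{The fundamental crossed complex}
A filtered space $Z_0\subseteq Z_1\subseteq\cdots$ with $Z_0$ discrete has a \emph{fundamental crossed complex}, which is functorial in filtered maps \cite[\S7.1]{BHS11}. Its groupoid is the fundamental groupoid of $Z_1$ on the set of basepoints $Z_0$. Its groups in degree $k\ge2$ are the relative homotopy groups $\pi_k(Z_k,Z_{k-1},v)$, with the usual boundary maps and action.

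For a simplicial set $X$, let $\st_0X$ be the fundamental crossed complex of $|X|$ with its skeletal filtration. By cellular approximation, $\Pi_1\st_0X$ is the fundamental groupoid $\Pi_1X$ on the set of vertices of $X$.

\begin{theorem}[\cite{BH91}]\label{thm:BH}
The functor $\st_0:\sset\to\crcom$ is left adjoint to the nerve $U_0$, defined by $(U_0A)_k=\Hom(\st_0\Delta^k,A)$. The nerve takes fibrations to Kan fibrations, and it preserves components and homotopy groups up to natural isomorphism. In particular, $\st_0\dashv U_0$ is a Quillen adjunction.
\end{theorem}

\subsection{Change of enrichment}
The following standard fact supplies every compatibility with composition that we need.

\begin{lemma}\label{lem:transport}
A functor $\V\to\W$ preserving finite products induces a functor $\ecat{\V}\to\ecat{\W}$, by application to hom-objects. Any natural transformation between two such functors induces a natural transformation whose components are the identity on objects. Hence an adjunction whose left adjoint preserves finite products induces an adjunction on enriched categories.
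\end{lemma}
\begin{proof}
A functor preserving finite products carries composition and unit maps to composition and unit maps. If $\theta$ is a transformation between two such functors, naturality for the projections identifies $\theta_{X\times Y}$ with $\theta_X\times\theta_Y$. Naturality for the composition and unit maps of $\cC$ then says that the maps $\theta_{\cC[x,y]}$ form an enriched functor. For the last statement, apply this to the unit and counit.
\end{proof}

\section{Model Structures on Enriched Categories}\label{sec:model}
In both $\ecat{\sset}$ and $\ecat{\crcom}$, a \emph{weak equivalence} is an essentially surjective local weak equivalence, and an \emph{acyclic fibration} is a local acyclic fibration which is surjective on objects.

\begin{theorem}[\cite{Ber07}]\label{thm:bergner}
These classes belong to a model structure on $\ecat{\sset}$. A functor $p:\E\to\B$ is a fibration if and only if:
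\begin{enumerate}
\item it is a local Kan fibration, and
\item for every object $x$ of $\E$, every vertex $e\in\B[px,b]$ that is invertible in $\Ho\B$ is the image of a vertex of some $\E[x,x']$ that is invertible in $\Ho\E$.
\end{enumerate}
\end{theorem}

The description of the acyclic fibrations shows that $\Sigma$ takes inclusions of simplicial sets to cofibrations.

\begin{theorem}[\cite{LMW10,AM11}]\label{thm:folk}
These classes belong to a model structure on $\ecat{\crcom}$ in which every object is fibrant.
\end{theorem}

This is the folk model structure on strict $\omega$-categories \cite{LMW10}, as transferred to $(\omega,1)$-categories in \cite{AM11}. The translation is as follows. By definition, a folk acyclic fibration is a local folk acyclic fibration which is surjective on objects, and a folk weak equivalence is a local folk weak equivalence which is surjective on objects up to reversible $1$-cells. In an $(\omega,1)$-category, the reversible $1$-cells are those invertible in the homotopy category. On the hom-objects, the folk and Brown--Golasi\'nski structures agree \cite{AM11}.

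Since every object is fibrant, $\ecat{\crcom}$ is right proper: the pullback of a weak equivalence along a fibration is a weak equivalence \cite[Corollary 13.1.3]{Hir03}.

\begin{remark}
The same model structure is used in \cite[\S2.3]{Str25}, where it is obtained from a pushout-product axiom for $(\crcom,\times)$. We avoid that route because the axiom fails. The group $\mathbb Z$, placed in degree $1$, is a cofibrant crossed complex, but $\mathbb Z\times\mathbb Z$ is not, as it is not a retract of a free groupoid. The statement of Theorem \ref{thm:A} is unaffected.
\end{remark}

\section{The Quillen Adjunction}\label{sec:adjunctions}

\subsection{The adjunction between simplicial categories and $(\omega,1)$-categories}
Let $U_1:\ecat{\crcom}\to\ecat{\sset}$ be given by applying $U_0$ to hom-objects. The next result is deduced in \cite{Str25} with the help of the general theory of \cite{Str26}. We include a direct proof.

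\begin{theorem}\label{thm:quillen}
The functor $U_1$ has a left adjoint $\st_1$, and the adjunction is Quillen. In particular, $\st_1$ preserves weak equivalences between cofibrant objects.
\end{theorem}
\begin{proof}
The functor $U_0$ preserves limits, and it preserves filtered colimits because each $\st_0\Delta^k$ is finitely presented. Limits and filtered colimits of enriched categories are computed on objects and hom-objects, so $U_1$ preserves them too. Both categories are locally presentable, so $\st_1$ exists by the adjoint functor theorem. Comparing universal properties gives $\st_1\Sigma X\cong\Sigma\st_0X$.

By Theorem \ref{thm:BH}, $U_1$ preserves acyclic fibrations, so $\st_1$ preserves cofibrations. It remains to show that if $p:\E\to\B$ is a fibration, then $U_1p$ satisfies the two conditions of Theorem \ref{thm:bergner}. The image under $\st_1$ of $\Sigma\Lambda^k_j\to\Sigma\Delta^k$ is a cofibration. It is also a weak equivalence, because $\st_0\Lambda^k_j\to\st_0\Delta^k$ is one. It therefore lifts against $p$, which gives (1).

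For (2), let $x$ and $e:px\to b$ be given. Regard ordinary categories as $\crcom$-categories with discrete hom-objects. Let $J$ be the category freely generated by an isomorphism $0\to1$, and let $J\to\Ho\B$ classify $e$. Put
\[
\B'=\B\times_{\Ho\B}J,\qquad \E'=\E\times_\B\B',
\]
and let $\B''\subseteq\B'$ and $\E''\subseteq\E'$ be the full subcategories on the objects lying over $1\in J$. Each hom-object of $\B'$ is a single component of a hom-object of $\B$. So $\Ho\B'\cong J$, and $\B''\to\B'$ is a weak equivalence. By right properness, so is its pullback $\E''\to\E'$ along the fibration $\E'\to\B'$.

In particular, $(x,0)$ is isomorphic in $\Ho\E'$ to some $(x',1)$. This provides a vertex $u\in\E[x,x']$, invertible in $\Ho\E$, such that $px'=b$ and $pu$ lies in the component of $e$. By (1), we can move $u$ within its component so that $pu=e$. This proves (2). The final assertion is Ken Brown's lemma.
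\end{proof}

\begin{remark}
This is the functor called $\st_1$ in \cite{Str25}, where it is defined as a composite of two left adjoints. The right adjoint of that composite applies $U_0$ to hom-objects, and defines composition using a lax monoidal structure
\[
U_0A\times U_0B\to U_0(A\otimes B)\to U_0(A\times B).
\]
By the unit axioms and naturality for the maps from $A$ and $B$ to the terminal object, the components of this map in $U_0A$ and $U_0B$ are the two projections. So it is the canonical isomorphism, and the right adjoint is $U_1$.
\end{remark}

\subsection{The adjunctions with groupoid-enriched categories}
For a category enriched in $\sset$ or $\crcom$, let $\Ho_2$ denote the $\gpd$-category obtained by applying $\Pi_1$ to hom-objects. As is also noted in \cite{Str25}, strictification does not change it.

\begin{lemma}\label{lem:low}
There is a natural isomorphism $\Ho_2\st_1\cC\cong\Ho_2\cC$. Consequently, if $\st_1F$ is essentially surjective and locally $1$-connected, then so is $F$.
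\end{lemma}
\begin{proof}
We have adjunctions $\Pi_1\dashv\iota$ on crossed complexes and $\Pi_1\dashv U_0\iota$ on simplicial sets, and both left adjoints preserve finite products. By Lemma \ref{lem:transport}, $\Ho_2\st_1$ and $\Ho_2$ are therefore both left adjoint to the functor $\ecat{\gpd}\to\ecat{\sset}$ induced by $U_0\iota$. The two properties in the second statement depend only on the image of a functor under $\Ho_2$.
\end{proof}

\section{Analysis of the functor $R$}\label{sec:R}
Fix $n\ge2$ throughout this section.

\begin{definition}
An \emph{$n$-pair} $(Y,X)$ is a simplicial set $Y$ with a simplicial subset $X$ such that $X_k=Y_k$ for $k<n$. These form a category $\pair_n$, with products $(Y\times Y',X\times X')$. Let $R(Y,X)$ be the fundamental crossed complex of the filtration
\[
Z_0=X_0,\qquad Z_1=\dots=Z_{n-1}=|X|,\qquad Z_n=Z_{n+1}=\dots=|Y|.
\]
The $k$-skeleton of $|Y|$ lies in $Z_k$ for every $k$, so the identity of $|Y|$ induces a map
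\[
q:\st_0Y\to R(Y,X),
\]
which is natural in the $n$-pair.
\end{definition}

Explicitly, $R(Y,X)$ has the groupoid $\Pi_1X$ in degree $1$, has the groups $\pi_n(|Y|,|X|,v)$ in degree $n$, and is trivial in all other positive degrees. In particular,
\begin{equation}\label{eq:vanish}
R(X,X)_n(v)=1\qquad\text{and}\qquad R(Y,X)_{n+1}(v)=1
\end{equation}
for every vertex $v$.

\begin{lemma}\label{lem:R}
The functor $R:\pair_n\to\crcom$ preserves finite products, and $q$ is surjective in degree $n$ at every vertex.
\end{lemma}
\begin{proof}
Geometric realization, fundamental groupoids and relative homotopy groups all preserve finite products, which gives the first claim. In degree $n$, the map $q$ is the map
\[
\pi_n(|\mathrm{sk}_nY|,|\mathrm{sk}_{n-1}X|,v)\to\pi_n(|Y|,|X|,v)
\]
induced by inclusion. It is surjective by cellular approximation for maps of pointed pairs $(D^n,S^{n-1})\to(|Y|,|X|)$.
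\end{proof}

\begin{definition}
A simplicial functor $i:\cC\to\D$ is an \emph{$n$-inclusion} if it is the identity on objects, it is locally an inclusion, and each $(\D[x,y],\cC[x,y])$ is an $n$-pair.
\end{definition}

\begin{theorem}\label{thm:step}
Let $i:\cC\to\D$ be an $n$-inclusion. If $\st_1i$ is locally $n$-connected, then so is $i$.
\end{theorem}
\begin{proof}
We may regard $(\cC,\cC)\to(\D,\cC)$ as a functor of $\pair_n$-categories. The adjunct $Y\to U_0R(Y,X)$ of $q$ is a natural transformation between two functors $\pair_n\to\sset$ which preserve finite products. Lemma \ref{lem:transport} therefore gives a map of $\crcom$-categories $R(\cC,\cC)\to R(\D,\cC)$, together with compatible simplicial functors $\cC\to U_1R(\cC,\cC)$ and $\D\to U_1R(\D,\cC)$. Factoring these through the unit $\eta$ of $\st_1\dashv U_1$ gives a commutative diagram
\[
\begin{tikzcd}
\cC \ar[r,"\eta"] \ar[d,"i"'] & U_1\st_1\cC \ar[r] \ar[d,"U_1\st_1i"] & U_1R(\cC,\cC) \ar[d] \\
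\D \ar[r,"\eta"] & U_1\st_1\D \ar[r] & U_1R(\D,\cC).
\end{tikzcd}
\]
Fix objects $x,y$, and write
\[
X=\cC[x,y],\quad Y=\D[x,y],\quad A=(\st_1\cC)[\eta x,\eta y],\quad B=(\st_1\D)[\eta x,\eta y].
\]
Passing to hom-objects and transposing along $\st_0\dashv U_0$, we obtain a commutative diagram of crossed complexes
\[
\begin{tikzcd}
\st_0X \ar[r,"a"] \ar[d] & A \ar[r] \ar[d,"f"] & R(X,X) \ar[d] \\
\st_0Y \ar[r,"b"] & B \ar[r,"r"] & R(Y,X)
\end{tikzcd}
\]
in which $rb=q$ and $f$ is $n$-connected. Fix a vertex $v$ of $X$. All groups below are taken at $v$ or at its images.

Let $s\in(\st_0Y)_n$. The left vertical map is the identity in degrees less than $n$, so we may regard $\delta s$ as a cycle of $\st_0X$. The cycle $a(\delta s)$ is sent by $f$ to the boundary $\delta b(s)$. As $f$ is injective on $\pi_{n-1}$, there is $c\in A_n$ with $\delta c=a(\delta s)$. Then $b(s)f(c)^{-1}$ is a cycle. As $f$ is surjective on $\pi_n$, this cycle equals $f(z)\cdot\delta w$ for some $z\in A_n$ and $w\in B_{n+1}$. Hence
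\[
q(s)=rb(s)=rf(z)\cdot\delta r(w)\cdot rf(c).
\]
Since $rf$ factors through $R(X,X)$, all three factors are trivial by \eqref{eq:vanish}.

By Lemma \ref{lem:R}, $q$ is surjective in degree $n$, so $\pi_n(|Y|,|X|,v)$ is trivial for every $v$. The inclusion $X\to Y$ is already $(n-1)$-connected, because it only adds cells of dimension at least $n$. The long exact sequence of the pair now shows that it is $n$-connected.
\end{proof}

\section{Proof of conservativity}\label{sec:proof}
To apply Theorem \ref{thm:step}, we need to replace a highly connected functor by an $n$-inclusion.

\begin{lemma}\label{lem:factor}
Let $n\geq2$, and let $F:\cC\to\D$ be an essentially surjective simplicial functor which is locally an $(n-1)$-connected Kan fibration. Then $F$ factors as
\[
\cC\xrightarrow{\ i\ }\D'\xrightarrow{\ p\ }\D,
\]
where $i$ is a cofibration and an $n$-inclusion, and $p$ is a weak equivalence.
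\end{lemma}
\begin{proof}
Factor $F=pi$ by the small object argument for the cofibrations $\Sigma\partial\Delta^k\to\Sigma\Delta^k$ with $k\ge n$. A pushout along such a map leaves the objects unchanged. To the category of $m$-simplices it freely adjoins one arrow for each surjection $[m]\to[k]$. This identifies no old arrows, and it adds nothing when $m<n$. So the cofibration $i$ is an $n$-inclusion.

Each map $\D'[x,y]\to\D[Fx,Fy]$ has the right lifting property against $\partial\Delta^k\to\Delta^k$ for $k\ge n$, by construction. For $k<n$, a map $\partial\Delta^k\to\D'[x,y]$ lands in $\cC[x,y]$. The lifting problem can then be solved in $\cC[x,y]$, because $\cC[x,y]\to\D[Fx,Fy]$ is a Kan fibration with $(n-2)$-connected fibers. Thus $p$ is a local acyclic fibration. It is essentially surjective because $F$ is.
\end{proof}

\begin{theorem}[Theorem \ref{thm:A}]\label{thm:main}
A functor $F:\cC\to\D$ between cofibrant simplicial categories is a weak equivalence if and only if $\st_1F$ is.
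\end{theorem}
\begin{proof}
One direction is Theorem \ref{thm:quillen}. For the other, suppose that $\st_1F$ is a weak equivalence. The small object argument for the maps $\Sigma\Lambda^k_\ell\to\Sigma\Delta^k$ gives $F=F'j$, where $j$ is an acyclic cofibration which is bijective on objects and $F'$ is a local Kan fibration. The source of $F'$ is cofibrant and $\st_1j$ is a weak equivalence. So we may replace $F$ by $F'$, and assume that $F$ is a local Kan fibration.

By Lemma \ref{lem:low}, $F$ is essentially surjective and locally $1$-connected. Suppose that it is locally $(n-1)$-connected for some $n\ge2$, and write $F=pi$ as in Lemma \ref{lem:factor}. Then $p$ is a weak equivalence between cofibrant objects, so $\st_1p$ is a weak equivalence. Since $\st_1F$ is locally $n$-connected, so is $\st_1i$. By Theorem \ref{thm:step}, $i$ is locally $n$-connected, and hence so is $F$.

By induction, $F$ is locally $n$-connected for every $n$. It is therefore a weak equivalence.
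\end{proof}

\begin{remark}
As observed in \cite{Str25}, taking $F=\Sigma f$ recovers Theorem \ref{thm:whitehead}, because $\Sigma X$ is cofibrant and $\st_1\Sigma X\cong\Sigma\st_0X$.
\end{remark}

The induction can also be stopped at a finite stage, which gives a quantitative form of the theorem.

\begin{theorem}
Let $m\ge1$, and let $F$ be a functor between cofibrant simplicial categories. If $\st_1F$ is essentially surjective and locally $m$-connected, then so is $F$.
\end{theorem}
\begin{proof}
In the preceding proof, the weak equivalence $\st_1j$ is bijective on objects by Lemma \ref{lem:low}, so the hypothesis passes from $F$ to $F'$. The base case uses only that $\st_1F$ is essentially surjective and locally $1$-connected, and step $n$ uses only that it is locally $n$-connected. So the induction runs as far as $n=m$.
\end{proof}

\end{document}
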